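\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bL{\mathbb{L}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\frB{\mathfrak{B}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Div}{div}

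\begin{document}

\title[Infinitely degenerate SPDEs]{H\"ormander's theorem for infinitely degenerate stochastic partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the local smoothness of generalized solutions of linear SPDEs whose coefficients are smooth in space and predictable in time, in situations where H\"ormander's condition fails. We give a necessary and sufficient condition for hypoellipticity to hold after one nondegenerate variable is added. We verify it when the weak H\"ormander condition degenerates exponentially in time and near random moving hypersurfaces, and we show that all three admissible rates are optimal. One of these rates is produced by the noise. Without any quantitative assumption, the bracket condition gives smoothness at almost every time, but not at every time.
\end{abstract}

\keywords{Hypoellipticity, SPDEs, infinite degeneracy}
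\subjclass[2020]{60H15, 35R60, 35H10}

\maketitle

\section{Introduction}

We work on a probability space $(\Omega,\cF,P)$ with a filtration $\{\cF_t\}$ satisfying the usual conditions and a $d_1$-dimensional $\cF_t$-Wiener process $w_t$. For vector fields $V,W$ on $\bR^d$ write $L_V=V^iD_i$ and $[V,W]=L_VW-L_WV$. Our subject is the equation
\begin{multline}\label{eq}
du_t=\Big(\frac12\sum_{k=1}^{d_1}L^2_{\sigma^k_t}u_t+\frac12\sum_{j=1}^{d_2}L^2_{\alpha^j_t}u_t+L_{\sigma^0_t}u_t+\nu^0_tu_t+f_t\Big)dt\\
+\big(L_{\sigma^k_t}u_t+\nu^k_tu_t+g^k_t\big)\,dw^k_t,
\end{multline}
whose coefficients are smooth in $x$ and merely predictable in $(\omega,t)$. The indices $k$ and $j$ run through $1,\dots,d_1$ and $1,\dots,d_2$ and are summed when repeated.

Krylov \cite[Theorem 2.3]{Kr} proved that generalized solutions of \eqref{eq} with smooth $f,g$ are smooth in $x$ in any cylinder where the $\alpha^j$ and their mutual brackets span $\bR^d$ locally uniformly. Uniformity means that the least eigenvalue $\kappa_t(x)$ of the quadratic form $\sum_V(V_t(x)\cdot\xi)^2$, the sum being taken over finitely many brackets, is locally bounded away from zero.

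Our aim is to find out how far this hypothesis can be relaxed. We admit brackets with the drift and with the $\sigma^k$, and, more importantly, we let $\kappa$ vanish to infinite order. In rough terms, the conclusion of \cite{Kr} persists if $\ln(1/\kappa)$ is bounded by a finite sum of terms of the following kinds, where $\rho$ is the distance to a hypersurface that may be random and moving:
\begin{enumerate}
\item an integrable function of $t$;
\item $o(1/\rho)$, if one of the $\sigma^k$ or $\alpha^j$ is transversal to the hypersurface;
\item $o\big(1/(\rho^2\ln(1/\rho))\big)$, if one of the $\sigma^k$ is transversal to it and all the $\alpha^j$ are tangent to it.
\end{enumerate}
All three rates are optimal. If $\kappa$ is only known to be positive, solutions are smooth at almost every time, and exceptional times can occur.

These facts come from a criterion that does not mention brackets. Let $U(t,s)$ be the solution operator of the homogeneous equation. Then \eqref{eq}, with one independent heat variable added, is hypoelliptic if and only if $U(t,t-h)$ locally maps $L_2$ into $H^1$ with norm $e^{o(1/h)}$.

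Let us describe the earlier work. Hypoellipticity of SPDEs was studied by Kunita \cite{Ku81} and by Chaleyat-Maurel and Michel \cite{CM}. The latter use a global weak bracket condition and coefficients that depend on $(\omega,t)$ through a Wiener process. Gaps in these arguments are discussed in \cite{Kr}, whose own proof rests on the deterministic theory of \cite{Kr14}. Qiu \cite{Qiu} proved a global theorem by $L_2$-methods under the uniform condition on the brackets of the $\alpha^j$. All these papers assume a bracket condition of finite type.

For deterministic autonomous operators, the study of infinite degeneracy goes back to Fedi\u{\i} \cite{Fe}. Kusuoka and Stroock \cite{KS} derived hypoellipticity from bounds $e^{o(1/t)}$ on the inverse Malliavin matrix. They also showed that $D_1^2+\gamma^2(x^1)D_2^2+D_3^2$, with $\gamma$ even, increasing on $[0,\infty)$, and vanishing at $0$, is hypoelliptic exactly when $\rho\ln\gamma(\rho)\to0$. Bell and Mohammed \cite{BM} allowed H\"ormander's condition to fail on noncharacteristic hypersurfaces at the rate $\exp(-\rho^{-p})$, $p<1$. Morimoto \cite{Mo} and Christ \cite{Ch} treated such operators by logarithmic estimates. Thus the rate in (2), the scale $e^{o(1/h)}$, and the use of an extra variable to obtain necessity are all borrowed from this theory.

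The rate in (3) is a stochastic effect. Its logarithm reflects the smallest oscillations of a Wiener path, found by Cs\"org\H{o} and R\'ev\'esz \cite{CR}. One consequence is that a hypoelliptic SPDE may cease to be hypoelliptic when more diffusion is added to it (Remark \ref{rem nonmon}).

As in \cite{Kr}, we first remove the noise by Wentzell's change of variables. Subelliptic estimates are then unavailable. We use instead the sharp G\aa rding inequality to bound the high-frequency part of $U(t,s)$ by the Laplace transform of a quantity that is essentially Malliavin's quadratic form. Brackets enter through an entropy version of Kohn's integration by parts \cite{Ko} and through a variant of Norris's lemma \cite{No}.

We write $H^m=(1-\Delta)^{-m/2}L_2(\bR^d)$, with norm $\|\cdot\|_m$, and $\|\cdot\|_{m\to n}$ for the norm of operators from $H^m$ to $H^n$. By $\Pi_\lambda$ we denote the Fourier projection onto the frequencies with $\max_i|\xi_i|\ge\lambda$. The relation $\eta\prec\zeta$ means that $\zeta=1$ near $\supp\eta$. We set $B_R=\{|x|<R\}$ and
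$$
\Gamma_h(y)=(2\pi h)^{-1/2}e^{-y^2/(2h)}\ \text{ for }h>0,\qquad \Gamma_h=0\ \text{ for }h\le0.
$$
The constants $N<\infty$ and $c>0$ change from line to line and may depend on $\omega$, unless they are called nonrandom.

The results are stated in Section \ref{sec main}. Sections \ref{sec U} and \ref{sec loc} deal with the solution operator and with local regularity. Sections \ref{sec cov}--\ref{sec occ} connect that operator with Lie brackets. The theorems are proved in Sections \ref{sec p1}--\ref{sec p3}.

\section{Main results}\label{sec main}

Fix $T,R\in(0,\infty)$, an open set $\cO\subset B_R$, and $\Omega_0\in\cF$. Put $G=(0,T)\times\cO$. The letter $I$ always denotes a compact subinterval of $(0,T)$.

Let $\frB$ be the class of real- or $\bR^d$-valued functions on $\Omega\times[0,T]\times\bR^d$ that are predictable for each $x$, vanish for $|x|\ge R$, and are smooth in $x$, the derivatives of each order $n\geq 0$ being bounded by a nonrandom constant. The following assumption is in force throughout.

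\begin{assumption}\label{as coef}
All coefficients of \eqref{eq} belong to $\frB$.
\end{assumption}

The requirement of compact support costs nothing. Smoothness is a local question, and the coefficients can be cut off outside the region of interest.

\begin{definition}
Let $u,f,g^k$ be predictable processes with values in the distributions on $\cO$. We call $u$ a \emph{solution} in $G$ if for every $\zeta\in C_0^\infty(\cO)$ and $I$ there is an $m$ such that almost surely
$$
\zeta u\in C(I,H^m),\qquad \zeta f\in L_1(I,H^m),\qquad \zeta g^k\in L_2(I,H^m),
$$
and \eqref{eq}, multiplied by $\zeta$, holds on $I$ in $H^{m-2}$. The free terms are \emph{smooth at $\omega$} if the last two inclusions hold at $\omega$ for all $m,\zeta,I$.
\end{definition}

Solutions in the sense of \cite{Kr} are solutions in this sense, by \cite[Remark 2.2]{Kr}.

\begin{definition}
The equation is \emph{hypoelliptic} in $\Omega_0\times G$ if every solution whose free terms are smooth on $\Omega_0$ has, for almost all $\omega\in\Omega_0$, derivatives in $x$ of all orders, and these are continuous in $G$.
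\end{definition}

By the \emph{extension} of \eqref{eq} we mean the equation for $u_t(x,y)$, $y\in\bR$, obtained by adding $\frac12D_y^2u_t\,dt$ to the right-hand side. Its free terms may depend on $y$. The operators $U(t,s)$, $s\le t$, solve the Cauchy problem for \eqref{eq} in $\bR^d$ with $f=g=0$. They are defined for all $s,t$ simultaneously in Section \ref{sec U}.

\begin{theorem}\label{th crit}
The following conditions are equivalent.

{\rm(a)} The extension of \eqref{eq} is hypoelliptic in $\Omega_0\times G\times(0,1)$.

{\rm(b)} For almost all $\omega\in\Omega_0$, all $\zeta\in C_0^\infty(\cO)$, and all $I$,
$$
\lim_{h\downarrow0}\ h\sup_{t\in I}\ln^+\|\zeta U(t,t-h)\zeta\|_{0\to1}=0.
$$

{\rm(c)} For almost all $\omega\in\Omega_0$, all $\zeta\in C_0^\infty(\cO)$, and all $I$, there is $\theta>0$ such that, for each sufficiently small $\eps>0$ and $\lambda=e^{\eps/h}$,
$$
\limsup_{h\downarrow0}\ \lambda^{\theta}\sup_{t\in I}\|\zeta U(t,t-h)\zeta\,\Pi_\lambda\|_{0\to0}<\infty.
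$$

Under these conditions \eqref{eq} is hypoelliptic in $\Omega_0\times G$. Moreover, let $I'$ lie in the interior of $I$, let $\eta\prec\zeta$ belong to $C_0^\infty(\cO)$, and let $l,m\in\bR$. Then, with $N$ independent of $u,f,g$,
\begin{equation}\label{est}
\sup_{t\in I'}\|\eta u_t\|_l\le N\int_I\big(\|\zeta f_t\|_l+\|\zeta u_t\|_m\big)\,dt
\end{equation}
for almost all $\omega\in\Omega_0$ at which the free terms are smooth and $\zeta g=0$ on $I$.
\end{theorem}

We turn to conditions on brackets. Call $V\in\frB$ an \emph{It\^o function} (or field) if, for each $x$,
$$
dV_t(x)=V^{(0)}_t(x)\,dt+V^{(k)}_t(x)\,dw^k_t\qquad\text{with }V^{(0)},V^{(k)}\in\frB.
$$
Put $\beta=\sigma^0-\nu^k\sigma^k$. For an It\^o vector field define
\begin{align*}
\nabla_kV&=V^{(k)}-[\sigma^k,V],\\
\nabla_0V&=V^{(0)}-[\beta,V]-[\sigma^k,V^{(k)}]+\tfrac12[\sigma^k,[\sigma^k,V]].
\end{align*}
Let $\bL$ be the smallest linear space of vector fields that contains the $\alpha^j$ and has the following properties.

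\begin{itemize}
\item[(L1)] If $V\in\bL$, then $[\alpha^j,V]\in\bL$, and $\phi V\in\bL$ for every real-valued $\phi\in\frB$.
\item[(L2)] If $V\in\bL$ is an It\^o field, then $\nabla_kV\in\bL$ for $k=1,\dots,d_1$.
\item[(L3)] If $V,W\in\bL$, $V$ is an It\^o field, and $\nabla_0V+W$ is almost surely H\"older continuous in $t$, uniformly in $x$, then $\nabla_0V+W\in\bL$.
\end{itemize}

Rule (L1) requires no regularity in time and yields the brackets used in \cite{Kr}. If the coefficients do not depend on $(\omega,t)$, then $\bL$ contains all iterated brackets of the $\alpha^j$ with $\beta$, the $\sigma^k$, and the $\alpha^j$. These are the fields of the weak H\"ormander condition.

Fix a sequence $V^1,V^2,\ldots\in\bL$ and a sequence of real-valued It\^o functions $\phi^1,\phi^2,\dots$, and set
$$
\kappa^n_t(x)=\min_{|\xi|=1}\sum_{i=1}^n(V^i_t(x)\cdot\xi)^2.
$$
For a real-valued It\^o function $\phi$ put
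$$
S'=\sum_k|\phi^{(k)}-L_{\sigma^k}\phi|^2,\qquad S''=\sum_j|L_{\alpha^j}\phi|^2.
$$
Given $\omega$ and $\cK\subset G$, we call $\phi$ \emph{noncharacteristic} on $\cK$ if $\inf_\cK(\phi^2+S'+S'')>0$, and \emph{tangential} on $\cK$ if $S''\le N\phi^2$ there.

\begin{assumption}\label{as H}
For each $\omega\in\Omega_0$, each point of $G$ has a compact neighborhood $\cK=I\times\cC\subset G$ on which
$$
\kappa^n_t(x)\ge\exp\Big(-a_t-\sum_{i\in\cI}\psi_i(|\phi^i_t(x)|)\Big).
$$
Here $n$, the finite set $\cI$, the measurable function $a:I\to[0,\infty]$, and the nonincreasing functions $\psi_i:[0,\infty)\to[0,\infty]$ may depend on $\omega$ and $\cK$. We require that
\begin{equation}\label{rate t}
\lim_{\lambda\to\infty}\lambda\,|\{t\in I:a_t>\lambda\}|=0,
\end{equation}
and that, for each $i\in\cI$, the function $\phi^i$ be noncharacteristic on $\cK$ and one of the following hold:
\begin{gather}
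\lim_{\rho\downarrow0}\rho\,\psi_i(\rho)=0,\label{rate 1}\\
\phi^i\text{ is tangential on }\cK\quad\text{and}\quad\lim_{\rho\downarrow0}\rho^2\ln(1/\rho)\,\psi_i(\rho)=0.\label{rate 2}
\end{gather}
\end{assumption}

Note that \eqref{rate t} holds whenever $a\in L_1(I)$.

\begin{theorem}\label{th H}
Under Assumption \ref{as H}, conditions {\rm(a)--(c)} hold. In particular, \eqref{eq} is hypoelliptic in $\Omega_0\times G$ and \eqref{est} is valid.
\end{theorem}

The hypothesis of \cite[Theorem 2.3]{Kr} corresponds to using only (L1), with $\cI=\emptyset$ and $a$ constant. Even in that case there is a small gain. We need $g$ to be smooth only on $\Omega_0$, and \eqref{est} bounds the derivatives of order $n$ when $2(l-n)>d$, rather than $2(l-n-2)>d+1$.

In the next result there is no quantitative hypothesis.

\begin{theorem}\label{th ae}
Let $\cO_t=\cO_t(\omega)$ be the open set of those $x\in\cO$ at which $V^1_t(x),V^2_t(x),\dots$ span $\bR^d$. There are sets $\cT(\omega)\subset(0,T)$ of full measure, determined by the $V^i$, with the following property. For every solution $u$ and almost every $\omega$ at which the free terms are smooth, $u_t\in C^\infty(\cO_t)$ for all $t\in\cT(\omega)$.
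\end{theorem}

Finally we address sharpness. Let $\gamma$ be a smooth even function on $\bR$, bounded together with each derivative, nondecreasing on $[0,\infty)$, and vanishing exactly at $0$. Take $d=3$, $d_1=1$, $\cO=B_1$, $t_0\in(0,T)$, and a constant $\varkappa\ge0$. Consider in $G$ the equations
\begin{align}
du&=\tfrac12\big[\gamma^2(t-t_0)(D_1^2+D_2^2)+D_3^2\big]u\,dt,\label{ex t}\\
du&=\tfrac12\big[(1+\varkappa^2)D_1^2+\gamma^2(x^1)(D_1^2+D_2^2)+D_3^2\big]u\,dt+D_1u\,dw_t.\label{ex x}
\end{align}

\begin{theorem}\label{th sharp}
Let $P(\Omega_0)>0$. In $\Omega_0\times G$ the following holds.

{\rm(i)} Equation \eqref{ex t} is hypoelliptic if and only if $\rho\ln\gamma(\rho)\to0$ as $\rho\downarrow0$. Otherwise it has a solution for which $u_{t_0}$ is not smooth.

{\rm(ii)} For $\varkappa>0$, equation \eqref{ex x} is hypoelliptic if and only if $\rho\ln\gamma(\rho)\to0$.

{\rm(iii)} For $\varkappa=0$, equation \eqref{ex x} is hypoelliptic if and only if
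$$
\rho^2\ln(1/\rho)\ln\gamma(\rho)\to0.
$$
\end{theorem}

\begin{remark}\label{rem nonmon}
It follows that in none of \eqref{rate t}--\eqref{rate 2} can convergence to zero be replaced with boundedness. If we redefine the coefficient in \eqref{ex t} at the single time $t_0$, the operator becomes elliptic at every $(t,x)$ and the solutions do not change. Hence the exceptional times in Theorem \ref{th ae} cannot be dropped. For $\gamma(\rho)=\exp(-|\rho|^{-p})$ with $1\le p<2$, equation \eqref{ex x} is hypoelliptic for $\varkappa=0$ and for no $\varkappa>0$.
\end{remark}

\begin{remark}
Theorem \ref{th crit} characterizes hypoellipticity of the extension, not of \eqref{eq} alone, and the two properties differ. By a time change, $\partial_tu=\frac12\gamma^2(t-t_0)\Delta u$ in $\bR^2$ is hypoelliptic for every $\gamma$ as above, while its extension is \eqref{ex t}.
\end{remark}

\section{On the solution operator}\label{sec U}

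Let $X_t(x)$ solve
$$
dX_t=-\sigma^k_t(X_t)\,dw^k_t-\big(\beta_t-\tfrac12L_{\sigma^k_t}\sigma^k_t\big)(X_t)\,dt,\qquad X_0=x.
$$
We use the following facts from \cite[Section 5]{Kr}; see also \cite{Ku90}. There is a version for which every $X_t$ is a diffeomorphism of $\bR^d$ equal to the identity outside $B_R$, and all $x$-derivatives of $X_t$ and $X_t^{-1}$ are continuous in $(t,x)$. With $\hat\phi_t=\phi_t\circ X_t$ and $\bar V_t=(DX_t)^{-1}\hat V_t$ one has
\begin{equation}\label{nat}
\widehat{L_V\phi}=L_{\bar V}\hat\phi,\qquad \overline{[V,W]}=[\bar V,\bar W].
\end{equation}
We also use the It\^o--Wentzell formula \cite[Theorem 6.4]{Kr}. It says that if $du=F^0dt+F^kdw^k$ in some $H^m$, then, in the sense of distributions,
\begin{equation}\label{IW}
d\hat u=\Big[F^0+\frac12\sum_kL^2_{\sigma^k}u-L_\beta u-L_{\sigma^k}F^k\Big]^{\wedge}dt+\big[F^k-L_{\sigma^k}u\big]^{\wedge}dw^k.
\end{equation}

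The process $\Theta_t=\int_0^t\hat\nu^k_s\,dw^k_s$ is continuous in every $H^n$. Put $\Phi_t\phi=e^{-\Theta_t}\,\phi\circ X_t$. For each $\omega$, the operators $\Phi_t^{\pm1}$ are strongly continuous in $t$ and uniformly bounded on every $H^m$. If $u$ solves \eqref{eq} in $\bR^d$, then \eqref{IW} and It\^o's product rule show that $v=\Phi u$ satisfies
\begin{equation}\label{v eq}
dv=\big[A_tv+\Phi_t(f-L_{\sigma^k}g^k-\nu^kg^k)\big]dt+\Phi_tg^k\,dw^k,
\end{equation}
where
$$
A_t=\Phi_t\Big(\frac12\sum_jL^2_{\alpha^j}+\nu^0-(L_{\sigma^k}\nu^k)-\frac12\nu^k\nu^k\Big)\Phi_t^{-1}.
$$
The term $\nu^kL_{\sigma^k}u$ has cancelled because of the choice of $\beta$. By \eqref{nat},
$$
A_t=\frac12\sum_jK_j^2+b^jK_j+b^0,\qquad K_j=L_{\bar\alpha^j}+\tfrac12\Div\bar\alpha^j.
$$
The $K_j$ are skew-symmetric, and for each $\omega$ all $x$-derivatives of the real functions $\bar\alpha^j,b^j,b^0$ are bounded.

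Denote by $(\cdot,\cdot)$ the real part of the scalar product in $L_2$. If $\partial_tv=Av$ and $W_t$ are symmetric operators, then, for sufficiently smooth $v$,
\begin{multline}\label{en}
\frac d{dt}(Wv,v)=\Big(\Big(\partial_tW+\frac12\sum_j[K_j,[K_j,W]]\Big)v,v\Big)\\
-(WK_jv,K_jv)+2(b^jK_jv+b^0v,Wv).
\end{multline}
The next lemma is standard. Its last assertion is the Davies--Gaffney estimate.

\begin{lemma}\label{lem en}
Fix $\omega$ and $m$. For $\varphi\in H^m$ and $F\in L_1([s,T],H^m)$, the problem $\partial_tv=Av+F$, $v_s=\varphi$, has a unique solution in $C([s,T],H^m)$. It has the form $v_t=\bar U(t,s)\varphi+\int_s^t\bar U(t,r)F_r\,dr$. If $F=0$, then
\begin{equation}\label{en m}
\sup_t\|v_t\|_m^2+\sum_j\int_s^T\|K_jv_t\|_m^2\,dt\le N\|\varphi\|_m^2.
\end{equation}
If $\chi,\chi'$ are smooth, bounded with all derivatives, and their supports are at distance at least $\delta>0$, then
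\begin{equation}\label{DG}
\|\chi\bar U(t,s)\chi'\|_{m\to m}\le Ne^{-c/(t-s)},
\end{equation}
where $N,c$ depend on $\chi,\chi'$ only through $\delta$ and these bounds.
\end{lemma}

\begin{proof}
For $W=(1-\Delta)^m$ the double commutator in \eqref{en} has order $2m$, which gives \eqref{en m} as an a priori estimate. Existence follows by adding $\eps\Delta$ to $A$ and approximating the data. Uniqueness follows from the estimate with $m-2$ in place of $m$.

Next take $W=e^{2\lambda\psi}$, where $\psi$ is smooth with bounded derivatives, $0\le\psi\le1$, $\psi=1$ on $\supp\chi$, and $\psi=0$ on $\supp\chi'$. By \eqref{en}, the derivative of $(Wv,v)$ is at most $2N(1+\lambda^2)(Wv,v)$. Hence
$$
\|\chi\bar U(t,s)\chi'\|_{0\to0}\le N\exp\big(N(1+\lambda^2)(t-s)-\lambda\big).
$$
The choice $1/\lambda=2N(t-s)$ gives \eqref{DG} for $m=0$. Interpolation with the bound in $H^{2m}$ gives the general case.
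\end{proof}

We define $U(t,s)=\Phi_t^{-1}\bar U(t,s)\Phi_s$. For each $\omega$ these operators are uniformly bounded on every $H^m$, satisfy $U(t,r)U(r,s)=U(t,s)$, and preserve the property of being supported in $\bar B_R$. For nonrandom $\varphi\in C_0^\infty$, the homogeneous equation \eqref{eq} with $u_s=\varphi$ has a continuous $L_2$-valued solution \cite[Theorem 3.3]{Qiu}. By \eqref{v eq} and uniqueness, this solution is $U(t,s)\varphi$.

\begin{lemma}\label{lem split}
Let $u$ be a solution in $G$, let $I=[s_1,t_1]$ and $\zeta\in C_0^\infty(\cO)$, and let $\cO'$ be the interior of $\{\zeta=1\}$. For almost every $\omega$ at which the free terms are smooth, we have $\zeta u=u'+u''$ on $I$, where $u''\in C(I,H^n)$ for all $n$, and $v=\Phi u'$ satisfies
\begin{equation}\label{hom}
\partial_tv=Av\quad\text{in}\quad G':=\{(t,x):s_1<t<t_1,\ X_t(x)\in\cO'\}.
\end{equation}
If also $\zeta g=0$ on $I$, then $\sup_I\|u''_t\|_l\le N\int_I\|\zeta f_t\|_l\,dt$ for every $l$.
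\end{lemma}

\begin{proof}
The function $\zeta u$ solves \eqref{eq} in $\bR^d$ with free terms $\zeta f+\tilde f$ and $\zeta g+\tilde g$, where $\tilde f,\tilde g$ vanish in $\cO'$. The integral $M_t=\int_{s_1}^t\Phi_r(\zeta g^k_r)\,dw^k_r$ is defined in some $H^m$. Stopping it when $\int_{s_1}^t\|\zeta g_r\|_n^2\,dr$ exceeds a given level, we see that $M\in C(I,H^n)$ almost surely on the event where $\zeta g\in L_2(I,H^n)$. Also $M=0$ almost surely on the event where $\zeta g=0$ on $I$. Define $u''$ by
$$
\Phi_tu''_t=M_t+\int_{s_1}^t\bar U(t,r)\big[A_rM_r+\Phi_r\big(\zeta f-(L_{\sigma^k}+\nu^k)(\zeta g^k)\big)_r\big]\,dr.
$$
By Lemma \ref{lem en} it has the stated properties.

The function $v=\Phi(\zeta u-u'')$ satisfies \eqref{v eq} with $\tilde f,\tilde g$ in place of $f,g$. Test this equation with $\varphi\in C_0^\infty$. The integrands containing $\tilde f,\tilde g$ vanish whenever $X_t(\supp\varphi)\subset\cO'$. Almost surely, a continuous local martingale is constant on every interval on which its quadratic variation is constant. Using a countable dense family of test functions, we obtain \eqref{hom}.
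\end{proof}

\section{On local regularity}\label{sec loc}

The first lemma turns a small decay of high frequencies into smoothness of all orders.

\begin{lemma}\label{lem reg}
Fix $\omega$, and let $I,\zeta,\cO',u'$ be as in Lemma \ref{lem split}. Let $E\subset(s_1,t_1)$ be compact. Suppose there is $\theta>0$ such that, for each $i=0,1,\dots$, each sufficiently small $\eps>0$, and $\lambda=e^{\eps/h}$,
\begin{equation}\label{decay}
\limsup_{h\downarrow0}\ \lambda^\theta\sup_{t\in E}\|\zeta U(t-ih,t-(i+1)h)\zeta\,\Pi_\lambda\|_{0\to0}<\infty.
\end{equation}
Then, for all $\eta\in C_0^\infty(\cO')$ and $l\ge m$,
$$
\sup_{t\in E}\|\eta u'_t\|_l\le NZ,\qquad\text{where}\quad Z=\int_I\|u'_t\|_m\,dt.
$$
\end{lemma}

\begin{proof}
\emph{Step 1.} All times below lie in a fixed compact neighborhood of $E$ in $(s_1,t_1)$. Let $v=\Phi u'$. For $\chi\in C_0^\infty(G')$ we have $\partial_t(\chi v)=(\partial_t\chi)v+\chi Av$. Consequently $\|\eta'u'_t\|_{m-2}\le NZ$ for each $\eta'\in C_0^\infty(\cO')$.

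Put $m_0=m-3$. We claim that, if $\eta_0\prec\eta_1$ belong to $C_0^\infty(\cO')$ and $h=t-s>0$ is small, then
\begin{equation}\label{local}
\|\eta_0u'_t-\eta_0U(t,s)\eta_1u'_s\|_{m_0}\le NZe^{-c/h}.
\end{equation}
Set $\chi_0=\eta_0\circ X_t$ and $\chi_1=\eta_1\circ X_s$. By the uniform continuity of the flow, for small $h$ the set $[s,t]\times\supp\chi_1$ lies in a fixed compact subset of $G'$, and the distance between the supports of $\chi_0$ and $1-\chi_1$ is bounded below. Apply Lemma \ref{lem en} to $\chi_1v$ to get
$$
\chi_0v_t-\chi_0\bar U(t,s)\chi_1v_s=-\int_s^t\chi_0\bar U(t,r)[A_r,\chi_1]v_r\,dr.
$$
Here $[A_r,\chi_1]v_r$ is supported in $\supp(1-\chi_1)$, and its norm in $H^{m_0}$ is at most $NZ$. Thus \eqref{DG} yields \eqref{local}.

\emph{Step 2.} Put $p=l+2-m_0$. Take an integer $M\ge2p^2/\theta$ and functions $\eta=\eta_0\prec\dots\prec\eta_M$ in $C_0^\infty(\cO')$. Let $c$ serve in \eqref{local} for all pairs $\eta_i,\eta_{i+1}$. Then choose $\eps\le c/p^2$ so small that \eqref{decay} holds for $i<M$. For $t\in E$ set
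$$
S_i=\eta_i\zeta U(t-ih,t-(i+1)h)\zeta.
$$
By \eqref{local}, used $M$ times, $\eta u'_t$ differs from $S_0\cdots S_{M-1}\eta_Mu'_{t-Mh}$ by at most $NZ\lambda^{-p^2}$ in $H^{m_0}$.

Write $S_i=S_i\Pi_\lambda+S_i(1-\Pi_\lambda)$. Both parts are uniformly bounded on every $H^n$. Interpolation between \eqref{decay} and the bound in $H^{2m_0}$ gives the first of the inequalities
$$
\|S_i\Pi_\lambda\|_{m_0\to m_0}\le N\lambda^{-\theta/2},\qquad \|S_i(1-\Pi_\lambda)\|_{m_0\to l+2}\le N\lambda^p,
$$
and the second is immediate. Expand the product and separate the one term that has no factor $1-\Pi_\lambda$. For every large $\lambda$ we obtain
$$
\eta u'_t=\varphi_\lambda+\psi_\lambda,\qquad \|\varphi_\lambda\|_{l+2}\le NZ\lambda^p,\qquad\|\psi_\lambda\|_{m_0}\le NZ\lambda^{-p^2}.
$$
Take $\lambda^p=2^n$. The part of $\eta u'_t$ with frequencies $2^n\le|\xi|<2^{n+1}$ then has norm in $H^l$ at most
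$$
NZ\big(2^{-2n}2^n+2^{n(p-2)}2^{-np}\big)\le NZ2^{-n}.
$$
We sum over all large $n$. The remaining frequencies are covered by Step 1.
\end{proof}

The second lemma is a uniform boundedness principle that holds for individual $\omega$. It applies to the extension of \eqref{eq} as well.

\begin{lemma}\label{lem sign}
Let the equation be hypoelliptic in $\Omega_0\times G$. Let $u^1,u^2,\dots$ be solutions with $f=g=0$ such that $\sum_i\sup_{I}\|\zeta u^i_t\|_0<\infty$ almost surely for all $I$ and $\zeta\in C_0^\infty(\cO)$. Then, for almost all $\omega\in\Omega_0$, each $x$-derivative of $u^i$ is bounded on compact subsets of $G$ uniformly in $i$.
\end{lemma}

\begin{proof}
Fix $n,\zeta,I$ and write $[u]=\sup_I\|\zeta u_t\|_n$. Equip the sequences $e=(e_i)$ of signs with the symmetric product measure. Each $u^e=\sum_ie_iu^i$ is a solution, so $[u^e]<\infty$ almost surely on $\Omega_0$. The quantity $[u^e]$ is measurable in $(\omega,e)$, since $[\,\cdot\,]$ is a lower semicontinuous function of $\zeta u\in C(I,L_2)$.

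By Fubini's theorem, for almost every $\omega\in\Omega_0$ there is $N$ such that the set $\{e:[u^e]\le N\}$ has measure greater than $1/2$. This set meets its image under the change of the $i$th sign. Therefore $[2u^i]\le2N$ for every $i$. Sobolev's embedding theorem completes the proof.
\end{proof}

\section{On a diffusion of covectors}\label{sec cov}

In this section $\omega$ is fixed. Let $\cM=\bR^d\times S^{d-1}$. We identify functions on $\cM$ with functions of $z=(x,\xi)$ that are positively homogeneous of degree zero in $\xi$. The formula
$$
\cH_jF=\bar\alpha^j_t\cdot D_xF-D_x(\bar\alpha^j_t\cdot\xi)\cdot D_\xi F
$$
defines time-dependent vector fields on $\cM$, vanishing for $|x|\ge R$. For a vector field $V\in\frB$ set $p_V=\bar V_t(x)\cdot\xi/|\xi|$. By \eqref{nat},
\begin{equation}\label{Hp}
\cH_jp_V=p_{[\alpha^j,V]}-p_V\,\cH_j\ln|\xi|,
\end{equation}
and $\cH_j\ln|\xi|$ is a smooth bounded function on $\cM$. Put
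$$
\cH=\frac12\sum_j\cH_j^2,\qquad q=\sum_jp_{\alpha^j}^2.
$$

Take a $d_2$-dimensional Wiener process $\tilde w$ on another probability space $(\Omega',P')$. Let $z_t=(x_t,\xi_t)$, $t\ge s$, be the diffusion on $\cM$ with $z_s=z$ and
$$
dF(z_t)=\cH F(z_t)\,dt+\cH_jF(z_t)\,d\tilde w^j_t\quad\text{for smooth }F.
$$
Its component $x_t$ is itself a diffusion, with generator $\frac12\sum_jL^2_{\bar\alpha^j}$. By the exponential martingale inequality, for each $\delta>0$,
\begin{equation}\label{exit}
P'_{s,x}\Big(\sup_{s\le r\le s+h}|x_r-x|\ge\delta\Big)\le Ne^{-c/h}.
\end{equation}
For $\mu\ge1$ define
$$
C_t=\int_s^tq_r(z_r)\,dr,\qquad Q_\mu(s,t,z)=E'_{s,z}e^{-\mu C_t}.
$$
Differentiation under the expectation shows that the $z$-derivatives of $Q_\mu$ of order $n$ are bounded by $N\mu^n$. Also $(\partial_s+\cH-\mu q)Q_\mu=0$. These classical facts require only measurability of the coefficients in time; see \cite[Chapter 2]{Kr80}.

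\begin{lemma}\label{lem LY}
There is $n_0=n_0(d)\ge1$ with the following property. For each $\zeta\in C_0^\infty(\bR^d)$ there is $N$ such that, for all $s<t$, $\mu\ge1$, and $\varphi\in L_2$,
$$
\|U(t,s)\zeta\varphi\|_0^2\le NQ\|\varphi\|_0^2+N\mu^{n_0}\|\varphi\|_{-1/2}^2,
$$
where $Q=\sup\{Q_\mu(s,t,x,\xi):X_s(x)\in\supp\zeta,\ |\xi|=1\}$.
\end{lemma}

\begin{proof}
Let $\Op(a)$ be the Weyl quantization of $\chi(\xi)a(x,\xi)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ near $0$, and $\chi=1$ for $|\xi|\ge1$. We use the calculus of the classes $S^m_{1,0}$ and the sharp G\aa rding inequality: if $a\ge0$ has order zero, then $(\Op(a)v,v)\ge-N\|v\|^2_{-1/2}$ (see \cite[Chapter 18]{Ho}). The constants depend on a number of seminorms of the symbols that is determined by $d$. Therefore all constants below are at most $N\mu^{n_0}$.

We may assume that $\varphi$ is smooth. Put $v_r=\Phi_rU(r,s)\zeta\varphi$, take a constant $N_0\ge\sup|b^jb^j+2b^0|$, and set
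$$
a_r=e^{N_0(t-r)}Q_\mu(r,t,\cdot),\qquad W_r=\Op(a_r).
$$
Then $a\ge0$, $a_t=1$, and $(\partial_r+\cH)a=(\mu q-N_0)a$. Write $\approx$ for equality up to an error bounded by
$$
\cE_r=N\mu^{n_0}\Big(\|v_r\|^2_{-1/2}+\sum_j\|K_jv_r\|^2_{-1/2}\Big).
$$

The Weyl symbol of $K_j$ is $i\bar\alpha^j\cdot\xi$. Hence, modulo operators of order $-1$,
$$
\frac12\sum_j[K_j,[K_j,W]]=\Op(\cH a),\qquad \Op(qa)=-K_j\Op(a|\xi|^{-2})K_j.
$$
The second relation gives $\mu(\Op(qa)v,v)\approx0$. Since $[b^j,W]$ has order $-1$, we also have $(b^jK_jv,Wv)\approx(WK_jv,b^jv)$. Completing the square in \eqref{en}, with $v^j=K_jv-b^jv$, we find that
$$
\frac d{dr}(Wv,v)\approx-(Wv^j,v^j)-\big(\Op((N_0-b^jb^j-2b^0)a)v,v\big).
$$
By the G\aa rding inequality, this derivative is at most $\cE_r$. By \eqref{en m} with $m=-1/2$, the integral of $\cE_r$ is at most $N\mu^{n_0}\|\varphi\|^2_{-1/2}$.

At the final time, $\|v_t\|_0^2\le(W_tv_t,v_t)+N\|\varphi\|^2_{-1/2}$. At the initial time, $v_s=\hat\zeta_s\Phi_s\varphi$ and $\hat\zeta_s^2a_s\le NQ$, so one more application of the G\aa rding inequality gives
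$$
(W_sv_s,v_s)\le NQ\|\varphi\|_0^2+N\mu^{n_0}\|\varphi\|^2_{-1/2}.
$$
The lemma follows.
\end{proof}

\section{On Lie brackets}\label{sec br}

Let $\cS$ be the class of Borel functions $F_t(z)$ on $[0,T]\times\cM$ that vanish for $|x|\ge R$ and are smooth in $z$, with bounded derivatives of each order. For fixed $\omega$ and $F\in\cS$ put
$$
\Psi_\mu F(s,z)=E'_{s,z}\int_s^TF_t^2(z_t)e^{-\mu C_t}\,dt.
$$
This function is nonincreasing in $\mu$ and vanishes for $|x|\ge R$. It is Lipschitz in $(s,z)$ with constant $N\mu^2$, by differentiation under the expectation and the backward equation.

We call $F$ \emph{controlled} if there are $N$ and $\theta\in(0,1]$ such that $\sup\Psi_\mu F\le N\mu^{-\theta}$ for all $\mu\ge1$. The functions $p_{\alpha^j}$ are controlled, because $\int e^{-\mu C_t}dC_t\le1/\mu$. Sums of controlled functions and their products with elements of $\cS$ are controlled.

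\begin{lemma}\label{lem ent}
If $F$ is controlled, then so is $\cH_jF$.
\end{lemma}

\begin{proof}
Fix $s,z$ and $\mu\ge2$. Take a smooth probability density $m_s\le N\mu^{6d}$ on $\cM$, supported within distance $\mu^{-3}$ of $z$, and solve $\partial_tm=\cH^*m-\mu qm$. The solution is smooth in $z$, nonnegative, compactly supported, and has mass at most one. For any $F'\in\cS$,
\begin{equation}\label{dual}
\int_\cM\Psi_\mu F'(s,\cdot)\,m_s=\iint F'^2m,
\end{equation}
where double integrals are taken over $[s,T]\times\cM$.

Let $\cE(r)=\int_0^r\ln(1+\mu r')\,dr'$, so that $\cE'\ge0$ and $\cE''(r)=1/(r+\mu^{-1})$. Integration by parts gives
$$
\frac d{dt}\int\cE(m)\le-\frac12\sum_j\int\frac{\cH_jm\,(\cH_jm+m\Div\cH_j)}{m+\mu^{-1}}
\le N-\frac14\sum_j\int\frac{|\cH_jm|^2}{m+\mu^{-1}}.
$$
Since $\int\cE(m_s)\le N\ln\mu$, it follows that $\iint|\cH_jm|^2/(m+\mu^{-1})\le N\ln\mu$. Now, for fixed $j$,
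\begin{align*}
\iint|\cH_jF|^2m&=-\iint F\big(\cH_j^2F+\cH_jF\,\Div\cH_j\big)m-\iint F\,\cH_jF\,\cH_jm\\
&\le N(\ln\mu)^{1/2}\Big(\iint F^2(m+\mu^{-1})\Big)^{1/2}\le N\mu^{-\theta/3}.
\end{align*}
By \eqref{dual} and the Lipschitz bound, $\Psi_\mu(\cH_jF)(s,z)\le N\mu^{-\theta/3}+N\mu^{-1}$.
\end{proof}

For an integer $K$, let $T_K$ be the minimum of $T$ and the first time at which the $C^{d+4}$-norm of $X_t-{\rm id}$ or of $X_t^{-1}-{\rm id}$ reaches $K$. For each $\omega$ we have $T_K=T$ if $K$ is large. For a fixed starting point $(s,z)$, we may regard $z_t$ as an It\^o process on $\Omega\times\Omega'$, where $(w,\tilde w)$ is a Wiener process.

\begin{lemma}\label{lem L}
If $V\in\bL$, then $p_V$ is almost surely controlled.
\end{lemma}

\begin{proof}
By Lemma \ref{lem ent} and \eqref{Hp}, this property is preserved by (L1). To treat (L2) and (L3), let $V$ be an It\^o field, and suppose that $F:=p_V$ and $p_W$ are almost surely controlled. In case (L2) take $W=0$. Put $Z=\nabla_0V+W$ and $F'=\cH F-p_W$. By Lemma \ref{lem ent}, $F'$ is almost surely controlled.

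Apply \eqref{IW} to a nonrandom test function $\phi$ and to $L_V\phi$, and compare the differentials of the two sides of $\widehat{L_V\phi}=L_{\bar V}\hat\phi$. This gives
$$
d\bar V=\overline{\nabla_0V}\,dt+\overline{\nabla_kV}\,dw^k.
$$
Consequently, on $\Omega\times\Omega'$ the process $Y_t=F_t(z_t)$ satisfies
$$
dY_t=(p_Z+F')(z_t)\,dt+dM_t,\qquad dM_t=p_{\nabla_kV}(z_t)\,dw^k_t+\cH_jF(z_t)\,d\tilde w^j_t,
$$
with $M_s=0$. Up to time $T_K$ these coefficients are bounded by a nonrandom constant.

\emph{Step 1.} For $\delta\in(0,1)$, let $\tau$ be the minimum of $T_K\vee s$ and the first $t\ge s$ at which $\int_s^t(F^2+F'^2)(z_r)\,dr=\delta$. Put
$$
\Xi=\langle M\rangle_\tau+\sup_{s\le t\le\tau}\Big|\int_s^tp_Z(z_r)\,dr\Big|^2.
$$
We claim that, for every $p\ge2$, with a nonrandom $N$ independent of $s,z,\delta$,
\begin{equation}\label{Xi}
\|\Xi\|_{L_p(\Omega\times\Omega')}\le N\delta^{1/6}.
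\end{equation}

Let $\Lambda$ be the H\"older constant of order $1/3$ of $Y$ on $[s,\tau]$. All its moments are bounded uniformly in $s,z,\delta$. If $\tau-s\ge\delta^{1/2}$, then each point of $[s,\tau]$ is within $\delta^{1/2}$ of a point of $[s,\tau]$ where $Y^2\le\delta^{1/2}$. Thus, whatever the length of the interval,
$$
\sup_{[s,\tau]}|Y_t-Y_s|\le2(1+\Lambda)\delta^{1/6}.
$$
By It\^o's formula, $\langle M\rangle_\tau=(Y_\tau-Y_s)^2-2\int_s^\tau(Y_t-Y_s)\,dY_t$. The Burkholder--Davis--Gundy inequality now bounds the $L_p$-norm of $\langle M\rangle_\tau$, and then that of $\sup_{[s,\tau]}M^2$, by $N\delta^{1/6}$. Since $\int_s^\tau|F'|\,dt\le(T\delta)^{1/2}$, the equation for $Y$ gives \eqref{Xi}.

\emph{Step 2.} Fix an integer $n$, and take $\delta=2^{-i}$ and $\mu=\delta^{-n}$. Choose a $\mu^{-3}$-net in $[0,T]\times\bar B_R\times S^{d-1}$ whose cardinality is polynomial in $1/\delta$. Use \eqref{Xi} with large $p$, Chebyshev's inequality, and the Borel--Cantelli lemma. Almost surely, for all $K$ and $n$ and all sufficiently large $i$, we get $E'\Xi\le\delta^{1/7}$ at every point of the net.

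Fix such an $\omega$ at which $F$ and $F'$ are controlled. Choose $K$ with $T_K=T$, and $n$ so large that $\Psi_\mu F+\Psi_\mu F'\le N\delta^2$. Since $C_t$ is nondecreasing, $E'1_{\tau<T}e^{-\mu C_\tau}\le N\delta$. Therefore, for any $F''\in\cS$,
$$
\Psi_\mu F''(s,z)\le E'\int_s^\tau|F''(z_t)|^2\,dt+N\delta.
$$
For $F''=p_{\nabla_kV}$ the integral is at most $\Xi$.

In case (L3), take $F''=p_Z$. Almost surely $X_t$ and $DX_t$ are H\"older continuous in $t$ uniformly in $x$, and hence so is $\bar Z$. Thus $p_Z(z_t)$ has a H\"older constant $\Lambda'$, of some order $\vartheta>0$, with $E'\Lambda'^2\le N$. Cut $[s,\tau]$ into intervals of length $\ell$ and a shorter remainder, and compare $p_Z(z_t)$ with its mean on each full interval. This gives
$$
\int_s^\tau p_Z^2(z_t)\,dt\le N\big(\ell+\ell^{-2}\Xi+\Lambda'^2\ell^{2\vartheta}\big),
$$
and we take $\ell=\delta^{1/21}$.

In both cases $\Psi_\mu F''\le N\mu^{-c}$ on the net. The Lipschitz bound extends this to all $(s,z)$, and monotonicity extends it to all $\mu\ge1$.
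\end{proof}

\begin{corollary}\label{cor}
For almost every $\omega$ and each $n$ there is $\theta>0$ with the following property. For each $\zeta\in C_0^\infty(\bR^d)$ there is $N$ such that, for all $s<t$ and $\lambda\ge1$,
$$
\|U(t,s)\zeta\,\Pi_\lambda\|^2_{0\to0}\le N\lambda^{-\theta}+N\sup_{x:\,X_s(x)\in\supp\zeta}P'_{s,x}\Big(\int_s^t\hat\kappa^n_r(x_r)\,dr\le\lambda^{-\theta}\Big).
$$
\end{corollary}

\begin{proof}
Denote the integral by $\Sigma$. Since $DX$ is bounded, $\hat\kappa^n\le N\sum_{i\le n}p_{V^i}^2$. By Lemma \ref{lem L}, $E'\Sigma e^{-\mu C_t}\le N\mu^{-2\theta_0}$ for some $\theta_0\in(0,1]$. Hence
$$
Q_\mu(s,t,z)\le P'(\Sigma\le\mu^{-\theta_0})+N\mu^{-\theta_0}.
$$
Apply Lemma \ref{lem LY} with $\mu^{n_0}=\lambda^{1/2}$, note that $\|\Pi_\lambda\varphi\|^2_{-1/2}\le\lambda^{-1}\|\varphi\|_0^2$, and set $\theta=\theta_0/(2n_0)$.
\end{proof}

\section{On occupation times}\label{sec occ}

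\begin{lemma}\label{lem occ}
Let $dY=a\,dt+dM$, where $M$ is a real continuous martingale, $|a|\le N_1$, and $d\langle M\rangle\le N_1dt$ with a nonrandom $N_1$. For each $b>0$ there is $c=c(b,N_1)>0$ such that, for all $\rho\in(0,c]$ and $h>0$,
$$
P\Big(\int_s^{s+h}1_{|Y|\le\rho}\,d\langle M\rangle\ge bh\ \Big|\ \cF_s\Big)\le4e^{-ch/\rho^2}.
$$
\end{lemma}

\begin{proof}
Take a convex $F\in C^2(\bR)$ with $|F'|\le2\rho$ and with $F''\ge1$ on $[-\rho,\rho]$. By It\^o's formula, half of the integral is at most
$$
4N_1\rho h+2\rho|M_{s+h}-M_s|+\Big|\int_s^{s+h}F'(Y)\,dM\Big|.
$$
If $16N_1\rho\le b$, then on the event in question one of the last two terms is at least $bh/8$. Each is the modulus of a martingale with quadratic variation at most $4N_1\rho^2h$, so the exponential martingale inequality applies.
\end{proof}

A \emph{dyadic} interval is one of the form $[ih,(i+1)h]\subset[0,T]$ with $h=2^{-n}$.

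\begin{lemma}\label{lem hyp}
Let $\phi$ be a real-valued It\^o function. For almost every $\omega$ the following holds. Suppose that $\phi$ is noncharacteristic on a compact set $\cK=I\times\cC\subset G$, and let $b\in(0,1)$. Then there is $c>0$ such that, for all sufficiently short dyadic $J=[s,s+h]\subset I$, all $x$, and $\rho=h$,
\begin{equation}\label{occ}
P'_{s,x}\Big(X_r(x_r)\in\cC\text{ for all }r\in J,\ \ \int_J1_{|\hat\phi_r(x_r)|\le\rho}\,dr\ge bh\Big)\le e^{-c/h}.
\end{equation}
If $\phi$ is also tangential on $\cK$, one can take $\rho=c\,(h/\ln(1/h))^{1/2}$.
\end{lemma}

\begin{proof}
The exceptional null sets below depend only on a rational $b'>0$ and an integer $K$, and we discard all of them. Once $\omega$ and $\cK$ are given, we put $\iota=\inf_\cK(\phi^2+S'+S'')$ and use $b'\le b\min(\iota,1)/8$ and $K$ with $T_K=T$.

\emph{Step 1. The case $\rho=h$.} By \eqref{nat} and \eqref{IW}, $Y_r=\hat\phi_r(x_r)$ is an It\^o process on $\Omega\times\Omega'$. Its coefficients are bounded by nonrandom constants, and $d\langle Y\rangle=(\hat S'+\hat S'')(x_r)\,dr$. By Lemma \ref{lem occ}, for small $h$ the event
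$$
\cE(J,x)=\Big\{\int_J1_{|Y|\le2h}\,d\langle Y\rangle\ge b'h\Big\}
$$
has joint probability at most $4e^{-4c_1/h}$, with a nonrandom $c_1>0$. Take a net in $\bar B_R$ with mesh $e^{-c_1/(dh)}$ and at most $Ne^{c_1/h}$ points. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely $P'(\cE(J,x'))\le e^{-c_1/h}$ for all short dyadic $J$ and all $x'$ in the net.

Only $x\in B_R$ matter in \eqref{occ}. Let $x'_r$ be the diffusion started from the point $x'$ of the net nearest to $x$. Then $E'\sup_J|x_r-x'_r|^2\le N|x-x'|^2$. So $\sup_J|x_r-x'_r|\le h^2$ outside an event of probability $Nh^{-4}e^{-2c_1/(dh)}$. Outside that event, and for small $h$, the relations $X_r(x_r)\in\cC$ and $|\hat\phi_r(x_r)|\le h$ imply
$$
|\hat\phi_r(x'_r)|\le2h,\qquad(\hat S'+\hat S'')(x'_r)\ge\iota/2.
$$
The event in \eqref{occ} then implies $\cE(J,x')$. This proves the first assertion.

\emph{Step 2. Good blocks.} This step involves only $\Omega$, and its constants are nonrandom. For a block $\Delta=[r_0,r_0+\ell]$ with $\ell\le1$ put
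$$
m_r(x)=\ell^{-1/2}\big(\hat\phi_{r\wedge T_K}(x)-\hat\phi_{r_0\wedge T_K}(x)\big).
$$
Given $\Lambda\ge1\ge\delta>0$, call $\Delta$ \emph{good} if
\begin{gather}
|m_r(x)|+|Dm_r(x)|\le\Lambda\quad\text{on }\Delta\times\bR^d,\label{good1}\\
\int_\Delta1_{r\le T_K}1_{|m_r(x)+a|\le3\delta}\,\hat S'_r(x)\,dr\le2b'\ell\quad\text{for all }x\in\bR^d,\ a\in\bR.\label{good2}
\end{gather}
By \eqref{IW}, $\hat\phi_{r\wedge T_K}$ is an It\^o process with bounded coefficients in $H^{d+2}\subset C^1$. By Doob's inequality, \eqref{good1} fails with conditional probability at most $N\Lambda^{-2}$, given $\cF_{r_0}$.

We take $\delta$ so small that $|\hat S'_r(x)-\hat S'_r(x')|\le b'$ whenever $r\le T_K$ and $|x-x'|\le\delta$. Suppose that \eqref{good1} holds and \eqref{good2} fails at $(x,a)$. Then $|x|\le R$ and $|a|\le\Lambda+3$. At the nearest point $(x',a')$ of a $\delta/\Lambda$-net of this set,
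$$
\int_\Delta1_{r\le T_K}1_{|m_r(x')+a'|\le5\delta}\,\hat S'_r(x')\,dr\ge b'\ell.
$$
Apply Lemma \ref{lem occ} to $\ell^{1/2}(m_r(x')+a')$ with $\rho=5\delta\ell^{1/2}$. If we choose first $\Lambda$ large and then $\delta$ small, independently of the block, we obtain
$$
P(\Delta\text{ is not good}\mid\cF_{r_0})\le N\Lambda^{-2}+N(\Lambda^2/\delta)^{d+1}e^{-c/\delta^2}\le4^{-1/b'}.
$$

Divide a dyadic interval of length $h=2^{-n}$ into $2n$ blocks of length $\ell=h/(2n)$. By successive conditioning, the probability that at least $2nb'$ of them are not good is at most $2^{2n}4^{-2n}=4^{-n}$. There are at most $T2^n$ such intervals. So, almost surely, in every sufficiently short dyadic interval the blocks that are not good have total length at most $b'h$.

\emph{Step 3. The tangential case.} Fix $\omega$ and take $\rho=\delta\ell^{1/2}$, which is a constant multiple of $(h/\ln(1/h))^{1/2}$. Consider a good block $\Delta\subset J$. Let $\tau$ be the first time in $\Delta$ at which $|\hat\phi_r(x_r)|\le\rho$. If there is no such time, the block contributes nothing to \eqref{occ}. Put $Y_r=\ell^{-1/2}\hat\phi_{r_0}(x_r)$, so that
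$$
\ell^{-1/2}\hat\phi_r(x_r)=Y_r+m_r(x_r),\qquad|Y_\tau|\le\Lambda+1.
$$
Under $P'$, the drift of $Y$ is bounded by $N\ell^{-1/2}$. Its diffusion coefficients are
$$
\ell^{-1/2}L_{\bar\alpha^j_r}\hat\phi_{r_0}=\ell^{-1/2}L_{\bar\alpha^j_r}\hat\phi_r-L_{\bar\alpha^j_r}m_r.
$$
Since $\phi$ is tangential, they are bounded by $N(|Y_r|+\Lambda)$ as long as $X_r(x_r)\in\cC$.

Stop $Y$ when $|Y_r-Y_\tau|$ reaches $\delta$ or $X_r(x_r)$ leaves $\cC$, and use the exponential martingale inequality and \eqref{exit}. Outside an event of probability $Ne^{-c/\ell}$, a path with $X_r(x_r)\in\cC$ on $J$ satisfies
$$
|Y_r-Y_\tau|\le\delta,\qquad|x_r-x_\tau|\le\delta/\Lambda\qquad\text{for }\tau\le r\le r_0+\ell.
$$
For such a path and small $\ell$, at each $r\in\Delta$ with $|\hat\phi_r(x_r)|\le\rho$ we have
$$
|m_r(x_\tau)+Y_\tau|\le3\delta,\qquad\hat S'_r(x_\tau)\ge\iota-N\ell-b'\ge\iota/2.
$$
By \eqref{good2}, these $r$ form a set of measure at most $4b'\ell/\iota\le b\ell/2$.

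Summing over the blocks, we see that the integral in \eqref{occ} is at most $bh/2+b'h<bh$. The exceptional events have total probability at most $2nNe^{-2cn/h}$, which is less than $e^{-1/h}$ for small $h$.
\end{proof}

\section{Proof of Theorem \ref{th crit}}\label{sec p1}

\emph{Step 1. Consequences of {\rm(c)}.} Condition (c) gives \eqref{decay} with $E=I'$. By Lemmas \ref{lem split} and \ref{lem reg}, $\eta u_t$ is bounded on $I'$ in every $H^l$. Since it is continuous in one of these spaces, it is continuous in all of them, by interpolation. This proves hypoellipticity. The two lemmas also give \eqref{est}, in which we may assume that $m\le l$.

\emph{Step 2. {\rm(c)} implies {\rm(a)}.} The extension has the flow $(X_t(x),y)$ and the solution operator $U(t,s)\otimes e^{(t-s)D_y^2/2}$. Its coefficients are not compactly supported in $y$. However, \eqref{IW} holds for this flow by the same theorem of \cite{Kr}, and Lemmas \ref{lem en}, \ref{lem split}, and \ref{lem reg} use only bounds on derivatives. So it suffices to verify (c) for the extension, with cutoffs $\zeta(x)\chi(y)$.

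In $d+1$ variables the projection equals $\Pi_\lambda\otimes1+(1-\Pi_\lambda)\otimes\Pi'_\lambda$, where $\Pi'_\lambda$ is the one-dimensional projection. The first term is handled by (c). For the second we use
$$
\|\chi e^{hD_y^2/2}\chi\Pi'_\lambda\|_{0\to0}\le Nh^{-1/2}\lambda^{-1}.
$$

\emph{Step 3. {\rm(b)} implies {\rm(c)}.} Interpolate between (b) and the uniform bound on $H^{-1}$ to get $\|\zeta U(t,t-h)\zeta\|_{-1/2\to0}\le e^{o(1/h)}$. Since $\|\Pi_\lambda\|_{0\to-1/2}\le\lambda^{-1/2}$, condition (c) holds with $\theta=1/4$.

\emph{Step 4. {\rm(a)} implies {\rm(b)}.} Take $\chi\in C_0^\infty(B_{2R})$ equal to one on $B_R$, and put $\varphi_\xi=\chi e^{i\xi\cdot x}$ for $\xi\in(\pi/(2R))\bZ^d$. For $n\ge1$ and $s\in T2^{-n}\bZ\cap[0,T)$ consider
$$
4^{-n}(1+|\xi|)^{-d-1}\,\Gamma_{t-s}(y)\,U(t,s)\varphi_\xi(x),
$$
understood as zero for $t\le s$. The real and imaginary parts of these functions solve the homogeneous extension for $y\in(0,1)$, and they form a summable family as required in Lemma \ref{lem sign}. Hence, for almost all $\omega\in\Omega_0$ and all $y,l,\zeta,I$, there is $N$ such that
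$$
\Gamma_{t-s}(y)\|\zeta U(t,s)\varphi_\xi\|_l\le N4^n(1+|\xi|)^{d+1}
$$
for all $n,s,\xi$ and all $t\in I$ with $t>s$. Put $m=2d+2$. Expanding a function $\varphi\in H^m$ supported in $\bar B_R$ in a Fourier series, we obtain
$$
\Gamma_{t-s}(y)\|\zeta U(t,s)\varphi\|_{m+2}\le N4^n\|\varphi\|_m.
$$

Given $t\in I$ and a small $h$, choose $n$ with $h/4<T2^{-n}\le h/2$ and a grid point $s\in[t-h,t-h/2]$. Since $U(t,t-h)=U(t,s)U(s,t-h)$, we get
$$
\|\zeta U(t,t-h)\zeta\|_{m\to m+2}\le Nh^{-2}e^{y^2/h}.
$$
Interpolation with the uniform bound on $H^{-m}$ gives the same estimate for the norm from $H^0$ to $H^1$. The upper limit in (b) is therefore at most $y^2$, and $y\in(0,1)$ is arbitrary. The theorem is proved.

\section{Proof of Theorems \ref{th H} and \ref{th ae}}\label{sec p2}

\begin{proof}[Proof of Theorem \ref{th H}]
We verify (c). Fix $\omega\in\Omega_0$ for which Corollary \ref{cor} holds and Lemma \ref{lem hyp} holds for every $\phi^i$. Given $\zeta$ and $I$, cover $I\times\supp\zeta$ by the interiors of finitely many sets $\cK$ from Assumption \ref{as H}. Let $n$ be the largest of the corresponding integers, and take $\theta$ from Corollary \ref{cor}.

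Let $t\in I$, let $h$ be small, and start $x_r$ at time $t-h$ from a point $x$ with $X_{t-h}(x)\in\supp\zeta$. One of the sets $\cK$ contains a neighborhood of fixed size of $(t,X_{t-h}(x))$. By \eqref{exit}, the path $(r,X_r(x_r))$ stays in that $\cK$ up to time $t$ with probability at least $1-Ne^{-c/h}$.

The interval $[t-h,t]$ contains a dyadic interval $J$ with $|J|\ge h/4$. Apply the Markov property and Lemma \ref{lem hyp}, with $b=1/(4|\cI|+4)$, to each $\phi^i$, $i\in\cI$. With probability at least $1-Ne^{-c/h}$, on at least three quarters of $J$ we have $|\hat\phi^i_r(x_r)|>\rho_i$ for all $i\in\cI$. Here $\rho_i$ is comparable to $h$ in case \eqref{rate 1}, and to $(h/\ln(1/h))^{1/2}$ in case \eqref{rate 2}. In both cases $\psi_i(\rho_i)=o(1/h)$.

By \eqref{rate t}, for each $\eps'>0$ the set $\{a>\eps'/h\}$ has measure $o(h)$. Thus, for small $h$, with the same probability,
$$
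\int_{t-h}^t\hat\kappa^n_r(x_r)\,dr\ge(h/8)e^{-2\eps'/h}>e^{-3\eps'/h}.
$$
These bounds are uniform in $t$ and $x$, and $c$ does not depend on $\eps'$. Take $\eps\le c/\theta$, $\eps'=\theta\eps/3$, and $\lambda=e^{\eps/h}$. Corollary \ref{cor} then gives
$$
\|U(t,t-h)\zeta\,\Pi_\lambda\|^2_{0\to0}\le N\lambda^{-\theta}
$$
for small $h$. So (c) holds with $\theta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th ae}]
For each $n$ and each closed ball $\cC\subset\cO$ with rational center and radius, put
$$
E_{n,\cC}=\{t\in(0,T):\min_\cC\kappa^n_t\ge1/n\}.
$$
Define $\cT$ by removing from $(0,T)$, for all $n$ and $\cC$, those points of $E_{n,\cC}$ that are not its density points. By Lebesgue's theorem, $\cT$ has full measure.

Let $t\in\cT$ and $x_0\in\cO_t$. Then $t$ belongs to some $E_{n,\cC}$ with $x_0$ in the interior of $\cC$, and so it is a density point of this set. From countable families fixed in advance, choose $\zeta$ supported in the interior of $\cC$ and equal to one near $x_0$, and choose $I$ containing $t$ in its interior.

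For fixed $i$ and small $h$, at least half of $[t-(i+1)h,t-ih]$ lies in $E_{n,\cC}$. By \eqref{exit}, the integral in Corollary \ref{cor} over this interval is at least $h/(2n)$ with probability at least $1-Ne^{-c/h}$. Hence \eqref{decay} holds with $E=\{t\}$. By Lemmas \ref{lem split} and \ref{lem reg}, $u_t$ is smooth near $x_0$.
\end{proof}

\section{Proof of Theorem \ref{th sharp}}\label{sec p3}

\emph{Step 1. Sufficiency.} Cut off the coefficients outside $B_2$, take for the $V^i$ the fields $\alpha^j$, and put $\psi=2\ln^+(1/\gamma)$. For \eqref{ex t} use $a_t=\psi(|t-t_0|)$. Since $\psi$ is monotone, $\rho\psi(\rho)\to0$ implies \eqref{rate t}.

Equation \eqref{ex x} has the form \eqref{eq} with $\sigma^1=e_1$, $\sigma^0=-\gamma\gamma'e_1/2$, and the fields $\alpha^j$ equal to $\varkappa e_1$, $\gamma e_1$, $\gamma e_2$, $e_3$, where $e_1,e_2,e_3$ is the standard basis. Take $\phi=x^1$ in $\cO$. Then
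$$
\kappa^4\ge e^{-\psi(|\phi|)},\qquad S'=1,\qquad S''=\varkappa^2+\gamma^2(\phi).
$$
So $\phi$ is noncharacteristic, and it is tangential if $\varkappa=0$. In all three cases Theorem \ref{th H} applies.

\emph{Step 2. Necessity in {\rm(i)}.} From now on suppose that the relevant limit relation fails. Put $h(\rho)=\rho$ in cases (i) and (ii), and $h(\rho)=\rho^2\ln(1/\rho)/5$ in case (iii). There are $c_0>0$ and $\rho_i\in(0,2^{-i}]$ such that, with $h_i=h(\rho_i)$,
\begin{equation}\label{lam}
\lambda_i:=1/\gamma(\rho_i)\ge e^{c_0/h_i}.
\end{equation}
In case (i), the series
$$
u_t(x)=\sum_i\frac{\cos(\lambda_ix^2)}{\lambda_i}\,\Gamma_{t-t_0+h_i}(x^3-2)\exp\Big(-\frac{\lambda_i^2}2\int_{t_0-h_i}^t\gamma^2(r-t_0)\,dr\Big)
$$
converges uniformly in $G$ and solves \eqref{ex t}. For $t=t_0$ and $x^1=x^3=0$ it is a cosine series in $x^2$ whose $i$th coefficient is at least $c\lambda_i^{-1-2/c_0}$. It is thus the Fourier transform of a finite positive measure that does not have all moments. Therefore it is not smooth near $x^2=0$.

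\emph{Step 3. Solutions of \eqref{ex x}.} For $s\in[0,T)$ and $\lambda=1/\gamma(\rho)$, solve for each $\omega$ the one-dimensional problem
$$
\partial_tv=\tfrac12\big(\varkappa^2+\gamma^2(y-w_t)\big)D_y^2v-\tfrac12\lambda^2\gamma^2(y-w_t)v,\qquad v_s=1.
$$
The solution is given by the Feynman--Kac formula. It is adapted and smooth in $y$, and $0\le v\le1$. By It\^o's formula,
$$
u^{s,\lambda}_t(x)=\Gamma_{t-s}(x^3-2)\cos(\lambda x^2)\,v_t(x^1+w_t)
$$
solves \eqref{ex x} in $G$. For $t=s+h$ and $W_r=w_{t-r}-w_t$, the Feynman--Kac formula reads
\begin{gather*}
v_t(w_t)=E'\exp\Big(-\frac{\lambda^2}2\int_0^h\gamma^2(Y_r)\,dr\Big),\\
Y_r=\varkappa\tilde w^1_r-W_r+\int_0^r\gamma(Y_{r'})\,d\tilde w^2_{r'}.
\end{gather*}
Stop the last integral when $|Y|$ reaches $\rho$. Given $\tilde w^1$, the modulus of the stopped integral reaches $\rho/2$ with probability at most $4h\gamma^2(\rho)/\rho^2$. This is less than $1/2$ for small $h$, because $\gamma(\rho)\le N\rho$. Consequently
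\begin{equation}\label{tube}
v_t(w_t)\ge\frac14P'\Big(\sup_{r\le h}|\varkappa\tilde w^1_r-W_r|\le\rho/2\Big).
\end{equation}

In Steps 4 and 5 we show that there is a nonrandom $N_1$ with the following property. Almost surely, for infinitely many $i$, there is $s\in h_i\bZ\cap[T/4,T/2]$ for which the probability in \eqref{tube}, with $h=h_i$ and $\rho=\rho_i$, is at least $e^{-N_1/h_i}$.

This will finish the proof. Indeed, the solutions $h_i^2u^{s,\lambda_i}$, where $i\geq1$ and $s\in h_i\bZ\cap[0,T)$, form a summable family as in Lemma \ref{lem sign}. For the pairs $(i,s)$ just described, \eqref{lam} and \eqref{tube} give
$$
h_i^2\,\big|D_2^{2n}u^{s,\lambda_i}_{s+h_i}(0)\big|\ge ch_i^2\exp\big((2nc_0-N_1-2)/h_i\big).
$$
For large $n$ the right-hand side is unbounded in $i$. By Lemma \ref{lem sign}, the equation is not hypoelliptic in $\Omega_0\times G$.

In both remaining steps we use the following bound for a Wiener process:
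\begin{equation}\label{ball}
P\Big(\sup_{r\le h}|W_r|\le a\Big)\ge e^{-\pi^2h/(8a^2)}.
\end{equation}
It follows by stopping the martingale $e^{\pi^2r/(8a^2)}\cos(\pi W_r/(2a))$.

\emph{Step 4. The case $\varkappa=0$.} By \eqref{ball}, for each $s$ the event $\sup_{r\le h_i}|W_r|\le\rho_i/2$ has probability at least $\rho_i^{\pi^2/10}\ge\rho_i$. For different $s\in h_i\bZ\cap[T/4,T/2]$ these events are independent, and for large $i$ there are more than $\rho_i^{-3/2}$ of them. The probability that none occurs is at most $\exp(-\rho_i^{-1/2})$. So, almost surely, one of them occurs for every large $i$. For that $s$ the probability in \eqref{tube} equals one.

\emph{Step 5. The case $\varkappa>0$.} Here $h=\rho=\rho_i$. Take any admissible $s$, and continue $W$ as a Wiener process for all $r\ge0$. Let $0=\tau_0<\tau_1<\dots$ be the successive times at which $W$ has moved by $\rho/8$. Let $\bar W$ be the piecewise linear interpolation of $W$ at these times, so that $|W-\bar W|\le\rho/4$.

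We have $\tau_m-\tau_{m-1}=(\rho/8)^2\vartheta_m$, where the $\vartheta_m$ are independent copies of the exit time of a Wiener process from $(-1,1)$. Thus $E\vartheta_m=1$ and $E\vartheta_m^{-1}<\infty$. Put $M=\lceil128h/\rho^2\rceil$. By the law of large numbers, with probability tending to one as $i\to\infty$, we have $\tau_M\ge h$ and
$$
\int_0^h|\partial_r\bar W|^2\,dr\le\sum_{m\le M}\vartheta_m^{-1}\le N_2/h,
$$
with a nonrandom $N_2$. On this event, the Cameron--Martin formula, the symmetry of the Wiener measure, and \eqref{ball} give
\begin{align*}
P'\Big(\sup_{r\le h}|\varkappa\tilde w^1_r-\bar W_r|\le\rho/4\Big)&\ge e^{-N_2/(2\varkappa^2h)}P'\Big(\sup_{r\le h}|\varkappa\tilde w^1_r|\le\rho/4\Big)\\
&\ge e^{-N_1/h}.
\end{align*}
So the required bound holds with probability tending to one, and therefore almost surely for infinitely many $i$. The theorem is proved.

\end{document}
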